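\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A complete non-trivial $t$-intersection theorem for spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A family of spanning trees of $K_n$ is $t$-intersecting if every two of its members have at least $t$ common edges. Iarovikova and Kupavskii found the largest such families for all $t\ge2$ and all $n$ above an unspecified constant. We strengthen their theorem in two ways. First, we prove it for every $n\ge 2000$. Second, for large $n$ and all $2\le t\le n-2$, we determine exactly the largest $t$-intersecting families in which no $t$ edges belong to all the trees. As $t$ grows, the answer switches three times between two constructions.
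\end{abstract}
\maketitle

\section{Introduction}
Put $[n]=\{1,\ldots,n\}$. A family of sets is \emph{$t$-intersecting} if any two of its members, not necessarily distinct, share at least $t$ elements. It is \emph{trivial} if some $t$ elements lie in all its members, and \emph{non-trivial} otherwise. For $k$-element subsets of $[n]$ with $n$ large, Erd\H os, Ko and Rado \cite{EKR} showed that the largest $t$-intersecting families are trivial. The largest non-trivial ones were found by Hilton and Milner \cite{HM} for $t=1$ and by Frankl \cite{Fr} for general $t$. Ahlswede and Khachatrian later solved both problems for all values of the parameters, in their complete intersection theorem \cite{AK} and complete non-trivial intersection theorem \cite{AKn}. Results covering all $t$ are known for only a few other structures. A recent one is the theorem of Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS} on permutations.

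This paper concerns the family $\T_n$ of labelled spanning trees of $K_n$, viewed as sets of edges. Frankl, Hurlbert, Ihringer, Kupavskii, Lindzey, Meagher and Pantangi \cite{FHI} found the largest $t$-intersecting subfamilies of $\T_n$ for $n\ge 2^{19}$ and $t\le n/(4032\log_2n)$. Saengrungkongka \cite{Sae} extended the bound to $t\le cn$. Iarovikova and Kupavskii \cite{IK} covered all $2\le t\le n-2$ for $n\ge n_0$. Their $n_0$ is not specified, and with the parameters chosen in their proof it exceeds $10^{2700}$. Spanning trees of $K_{n,n}$ were studied in \cite{BDG}. For loose spanning hypertrees of uniformity at least $3$, Person and Schweser \cite{PS} obtained an explicit threshold, as well as a bound on non-trivial families that is asymptotically sharp for fixed $t$. As they explain, their arguments do not apply to graphs.

Our first result gives the theorem of \cite{IK} with a moderate explicit threshold, which is also lower than the one known from \cite{FHI} for small $t$. Let $c_{n,t}$ be the maximum product of $n-t$ positive integers that sum to $n$. Integers are \emph{almost equal} if they pairwise differ by at most $1$. All forests have vertex set $[n]$, and the size of a component is its number of vertices.

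\begin{theorem}\label{thm1}
Let $n\ge 2000$ and let $\ff\subset\T_n$ be $t$-intersecting. If $2\le t\le n-2$, then
$$|\ff|\le c_{n,t}n^{n-2-t},$$
with equality precisely when $\ff$ consists of all trees containing some $t$-edge forest whose components have almost equal sizes. If $t=1$, then $|\ff|\le 2n^{n-3}+n-2$, with equality precisely when $\ff$ consists of the trees through one edge together with all stars.
\end{theorem}

Our main result is the analogue for trees of the complete non-trivial intersection theorem. It involves two constructions.

\smallskip
\textbf{Families of Frankl type.} For a set $Y$ of $t+2$ edges put
$$\uu(Y)=\{T\in\T_n: |T\cap Y|\ge t+1\}.$$
We say that $\uu(Y)$ is of \emph{Frankl type} if $Y$ is as follows.
\begin{itemize}
\item For $t\le n-3$, it is a forest whose $n-t-2$ components are paths (possibly single vertices). Their sizes are almost equal, except for $t=n-4$, when the two sizes differ by $2$ or $3$.
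\item For $t=n-2$, it is a Hamilton cycle.
\end{itemize}
We denote the size of such a family by $u_{n,t}$.

\smallskip
\textbf{Families of Hilton--Milner type.} Let $n$ be large and $2\le t\le 0.6n$. Call a $t$-edge forest $X$ \emph{pointed} if it has an isolated vertex $v$ and its other $n-t-1$ components have almost equal sizes. These sizes lie in $\{1,2\}$ if $t<n/2$ and in $\{2,3\}$ if $t\ge n/2$, and at least one component is a single edge $ww'$. A \emph{fan} is a set $Z$ of $n-t$ edges that consists of $vw$, $vw'$ and one edge from $v$ to each of the remaining components. Then $T_Z=(X\cup Z)\setminus\{ww'\}$ is a spanning tree, and we say that the family
$$\{T\in \T_n: X\subset T,\ T\cap Z\ne\emptyset\}\cup\{T_Z\}$$
is of \emph{Hilton--Milner type}. We denote its size by $h_{n,t}$, and put $h_{n,t}=0$ for $t>0.6n$.

\smallskip
Exact formulas for $u_{n,t}$ and $h_{n,t}$ are given in Section~\ref{sec3}.

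\begin{theorem}\label{thm2}
There is an absolute constant $n_1$ such that for $n\ge n_1$ and $2\le t\le n-2$ the maximum size of a non-trivial $t$-intersecting family in $\T_n$ is
$$\max\{h_{n,t},u_{n,t}\}.$$
Every non-trivial $t$-intersecting family of this size is of Hilton--Milner type or of Frankl type.
\end{theorem}

Thus we know the exact size above which all trees of a $t$-intersecting family must contain a common $t$-edge forest. The two constructions compare as follows. Let $\tau_1=0.377\ldots$ and $\tau_2=0.560\ldots$ be the positive roots of
$$2\tau=1-\tau e^{3\tau/2-1}\qquad\text{and}\qquad \tfrac9{32}(7\tau-2)=1-\tau e^{(5\tau-4)/6},$$
respectively.

\begin{corollary}\label{cor}
For every $\varepsilon>0$ and all sufficiently large $n$, the largest non-trivial $t$-intersecting families in $\T_n$ are
\begin{itemize}
\item of Hilton--Milner type if $2\le t\le(\tau_1-\varepsilon)n$ or $n/2-1\le t\le(\tau_2-\varepsilon)n$;
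\item of Frankl type if $(\tau_1+\varepsilon)n\le t\le (n-3)/2$ or $(\tau_2+\varepsilon)n\le t\le n-2$.
\end{itemize}
\end{corollary}

We do not compute $n_1$, and we do not settle the range $n<2000$ in Theorem~\ref{thm1}.

We work within the spread approximation method of Kupavskii and Zakharov \cite{KZ}. The idea of building the approximation out of dense pieces, and the analysis of the peeling procedure, come from \cite{Kup,FK,IK}. The main new ingredient is Lemma~\ref{dense}, which finds a dense piece in one step by looking only at the degrees of single edges. It yields an approximation by forests with $t+O(\log n)$ edges for every $t$, where \cite{IK} has $t+n^{1-\varepsilon/6}$. For Theorem~\ref{thm2} we also have to find the tree that excludes the fewest members of a trivial family, which we do using determinants.

Section~\ref{sec2} lists the tools that we quote, and Section~\ref{sec3} contains the counting of trees. The proofs of the two theorems are outlined in Section~\ref{sec4} and occupy the rest of the paper.

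\section{Preliminaries}\label{sec2}
For families $\ff,\s$ and a set $X$ we write
$$\ff[X]=\{A\in\ff: X\subset A\},\qquad \ff(X)=\{A\setminus X: A\in\ff[X]\},\qquad \ff[\s]=\bigcup_{S\in\s}\ff[S].$$
A non-empty family $\ff$ is \emph{$R$-spread} if $|\ff[X]|\le R^{-|X|}|\ff|$ for all $X$. Logarithms without a base are natural. Asymptotic notation refers to $n\to\infty$ and is uniform in $t$.

We need the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} with a good constant. The following form is contained in Bell's version \cite[Theorem 2]{Bell} of the Park--Pham theorem \cite{PP}, because an $R$-spread family is not $1/R$-small (see \cite[Section 4]{Bell}).

\begin{theorem}\label{spread}
Let $\g$ be an $R$-spread family of sets of size at most $n$, where $R>16\log_2(2n)$. Then a uniformly random subset of the ground set contains a member of $\g$ with probability greater than $1/2$.
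\end{theorem}

Applying this to a random set and to its complement, as in \cite{KZ,IK}, gives the next statement.

\begin{corollary}\label{disjoint}
If $\g_1$ and $\g_2$ both satisfy the assumptions of Theorem~\ref{spread}, then there are disjoint sets $A_1\in\g_1$ and $A_2\in\g_2$.
\end{corollary}

Hoeffding \cite[Theorem 1]{Hoe} showed that for $0<p<1/2$ and $p<x<1$
$$D(x,p):=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}\ \ge\ \frac{(x-p)^2}{1-2p}\log\frac{1-p}p.$$
This extends to $x=1$ by continuity. Since $1-p\ge 4^{-p}\ge p^{2p}$, we obtain
\begin{equation}\label{eqhoe}
D(x,p)\ge (x^2-2px)\log(1/p)\qquad\text{for } p<x\le 1.
\end{equation}

We use two facts on real symmetric matrices \cite{HJ}, with eigenvalues listed in decreasing order. By Cauchy interlacing, if $P$ has orthonormal columns, then $\lambda_i(P^{\top}AP)\le\lambda_i(A)$. By the Hoffman--Wielandt inequality, $\sum_i(\lambda_i(A)-\lambda_i(B))^2\le\sum_{i,j}(A_{ij}-B_{ij})^2$.

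Finally, we use the weighted matrix-tree theorem and Rayleigh monotonicity \cite{LP}. The latter states that if $e$ is an edge of a connected subgraph $G'$ of a connected multigraph $G$, then $e$ is at least as likely to lie in a uniformly random spanning tree of $G'$ as in one of $G$.

\section{Counting spanning trees}\label{sec3}
\subsection{Trivial families}
If a forest $X$ has components of sizes $q_1,\ldots,q_m$, then by \cite[Lemma 6]{LMS}
\begin{equation}\label{eqcount}
|\T_n[X]|=q_1\cdots q_m\,n^{m-2}.
\end{equation}
In particular, adding an edge between the $i$-th and the $j$-th component multiplies this number by $(1/q_i+1/q_j)/n\le 2/n$. For $0\le s\le n-1$, the maximum of $|\T_n[X]|$ over $s$-edge sets $X$ is
$$M_s:=c_{n,s}n^{n-2-s},$$
and it is attained exactly by the forests with components of almost equal sizes. Put $M_s=0$ for $s\ge n$, and $\rho_s=M_{s+1}/M_s$ for $0\le s\le n-2$.

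Let $f(q)=(1+1/q)^q/q$. We have $f(1)=2$, $f(2)=9/8$ and $f(3)=64/81$. The sequence $f(q)$ decreases, since $f(q+1)/f(q)=\big(1-(q+1)^{-2}\big)^{q+1}$. The next lemma refines the estimates on $c_{n,s+1}/c_{n,s}$ in \cite[Section 3]{IK}.

\begin{lemma}\label{ratio}
Let $n\ge2000$ and $0\le s\le n-2$. Then
\begin{equation}\label{eqint}
\log(n\rho_s)=\int_{n-s-1}^{n-s}\log f(\lfloor n/y\rfloor)\,dy.
\end{equation}
The sequence $\rho_s$ is non-increasing, and $4/n^2\le\rho_s\le 2/n$. We have $\rho_s=2/n$ for $s\le n/2-1$, and $(s+2)\rho_s\le 0.8$ for $s\ge (n-1)/2$. In particular, $s\rho_s\le 1$ for all $s$.
\end{lemma}
\begin{proof}
For real $y\in[1,n]$ and $q=\lfloor n/y\rfloor$ put $G(y)=y\log q+(n-qy)\log(1+1/q)$. This function is continuous and piecewise linear with slope $-\log f(q)$, and $G(n-s)=\log c_{n,s}$. This proves \eqref{eqint}. The monotonicity and the value of $\rho_s$ for $s\le n/2-1$ follow, and $\rho_{n-2}=1/\lfloor n^2/4\rfloor$. Finally, \eqref{eqint} gives $n\rho_s=3/2$ for $s=(n-1)/2$, $n\rho_s\le 9/8$ for $n/2\le s<2n/3$, and $n\rho_s\le 64/81$ for $s\ge 2n/3$. In each case $(s+2)\rho_s\le0.8$.
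\end{proof}

From now on we write $M=M_t$ and $\rho=\rho_t$. As $\rho_s$ is non-increasing, every set of edges $S$, whether larger or smaller than $t$, satisfies
\begin{equation}\label{eqconc}
|\T_n[S]|\le M_{|S|}\le\rho^{|S|-t}M.
\end{equation}

\subsection{Trees that avoid given edges}
Let $X$ be a forest with components of sizes $q_1,\ldots,q_m$, and let $Z$ be a set of edges disjoint from $X$. Let $Z/X$ be the multigraph on $[m]$ obtained from $Z$ by contracting the components of $X$ and deleting loops, and let $L$ be its Laplacian. Put
$$Q=\operatorname{diag}(q_1,\ldots,q_m),\qquad N(X,Z)=n^{-1}Q^{-1/2}LQ^{-1/2}.$$
Let $\pi(X,Z)$ be the proportion of trees in $\T_n[X]$ that are disjoint from $Z$. The following is a standard consequence of the matrix-tree theorem.

\begin{lemma}\label{det}
The eigenvalues $\lambda_1,\ldots,\lambda_m$ of $N(X,Z)$ lie in $[0,1]$. For a uniformly random $T\in\T_n[X]$, the variable $|T\cap Z|$ is distributed as a sum of independent Bernoulli variables with means $\lambda_1,\ldots,\lambda_m$. In particular, $\pi(X,Z)=\det(I-N(X,Z))$.
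\end{lemma}
\begin{proof}
Let $\mathbf q=(q_1,\ldots,q_m)^\top$. The Laplacian of $K_n/X$ is $nQ-\mathbf q\mathbf q^\top$, so $0\preceq L\preceq nQ$, which is the first claim. Give the edges of $Z$ weight $1-y$ and all other edges weight $1$. Every cofactor of the weighted Laplacian $nQ-\mathbf q\mathbf q^\top-yL$ equals $\sum_{T\in\T_n[X]}(1-y)^{|T\cap Z|}$, and its determinant is $0$. Adding the rank one matrix $\mathbf q\mathbf q^\top$, we see that $\det(nQ-yL)$ is $(\sum_iq_i)^2=n^2$ times this sum. Dividing by the value at $y=0$ gives $\mathbb E(1-y)^{|T\cap Z|}=\prod_i(1-y\lambda_i)$.
\end{proof}

Weaker bounds of the next kind were obtained in \cite{FHI} from the local lemma. The idea of treating a vertex of large degree separately is taken from there.

\begin{lemma}\label{avoid}
Let $n\ge2000$ and let $X$ be a forest.
\begin{itemize}
\item[(i)] If $Z$ is a forest that is edge-disjoint from $X$ and is not a spanning star, then $\pi(X,Z)\ge 1/(55n)$.
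\item[(ii)] Let $T_0\in\T_n$ satisfy $|T_0\cap X|<t$, and suppose that $t\ge2$ or that $T_0$ is not a star. Then at least $|\T_n[X]|/(55n)$ trees of $\T_n[X]$ share fewer than $t$ edges with $T_0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $N(X,Z)=P^\top N(\emptyset,Z)P$, where the columns of $P$ are the normalized indicator vectors of the components of $X$. Interlacing and Lemma~\ref{det} give $\pi(X,Z)\ge\pi(\emptyset,Z)$.

Let $v$ have maximum degree in $Z$. Two degrees in a forest sum to at most $n$, so all degrees in $Z-v$ are at most $n/2$. The adjacency matrix of $Z-v$ has fewer than $2n$ ones, and thus norm at most $\sqrt{2n}$. Hence the Laplacian eigenvalues of $Z-v$, divided by $n-1$, are at most $(n/2+\sqrt{2n})/(n-1)<0.54$, and their sum is at most $2$. Since $1-y\ge e^{-3y/2}$ on $[0,0.54]$, Lemma~\ref{det} for $K_{n-1}$ shows that at least $e^{-3}(n-1)^{n-3}$ trees on $[n]\setminus\{v\}$ avoid $Z$. Attach $v$ to each of them by an edge that is not in $Z$. This gives $\pi(\emptyset,Z)\ge e^{-3}(n-1)^{n-3}/n^{n-2}\ge e^{-4}/n\ge 1/(55n)$.

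(ii) If $T_0\setminus X$ is not a spanning star, apply (i) to it. Otherwise $T_0\cap X=\emptyset$ and $t\ge2$, and we apply (i) to $T_0$ with one edge removed.
\end{proof}

\subsection{Families of Frankl type}
In the rest of this section $n$ is large and $2\le t\le n-2$. Every family $\uu(Y)$ is $t$-intersecting. A family of Frankl type is non-trivial, since each forest $Y\setminus\{y\}$ extends to a spanning tree that avoids any one prescribed edge outside this forest.

Put $r=n-t-2$ and $\gamma=6(t+1)/n<6$. Suppose that $Y$ is a forest with components of sizes $p_1,\ldots,p_r$. Then
$$|\uu(Y)|=\sum_{y\in Y}|\T_n[Y\setminus\{y\}]|-(t+1)|\T_n[Y]|.$$
If deleting $y$ splits a component of size $p$ into parts of sizes $a$ and $p-a$, then $|\T_n[Y\setminus\{y\}]|=|\T_n[Y]|\cdot na(p-a)/p$. The sum of $a(p-a)$ over the edges of a $p$-vertex tree is the sum of all pairwise distances in it. As is well known, this is at most $(p^3-p)/6$, with equality only for a path. Therefore
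\begin{equation}\label{equ}
|\uu(Y)|\le \tfrac16\,n^{r-1}p_1\cdots p_r\,\Delta,\qquad\text{where }\ \Delta=\sum_{i=1}^r(p_i^2-1)-\gamma,
\end{equation}
with equality if and only if all components are paths. This gives the value of $u_{n,t}$ for $t\le n-3$. Clearly $u_{n,n-2}=n$.

\begin{lemma}\label{bestY}
If $t\ge 50$ and $|Y|=t+2$, then $|\uu(Y)|\le u_{n,t}$, with equality only for families of Frankl type.
\end{lemma}
\begin{proof}
Let $Y$ maximize $|\uu(Y)|$. Suppose first that $Y$ contains a cycle. As $\uu(Y)\ne\emptyset$, the cycle is unique. So $Y$ has $r+1$ components, of sizes $p_0,\ldots,p_r$, with the cycle in the first one. If the cycle has length $g\le p_0$, then $|\uu(Y)|=gn^{r-1}p_0\cdots p_r$. For $r=0$ this equals $g$, which settles the case $t=n-2$. For $r\ge1$, put $s=p_0+p_1$ and compare $Y$ with a union of paths of sizes $s,p_2,\ldots,p_r$. For the latter, $\Delta>\max\{s^2-7,t-4\}\ge 8s^2/9$. Since $gp_0p_1\le p_0^2p_1\le4s^3/27<s\Delta/6$, the union of paths gives a larger family.

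Thus for $r\ge1$ the set $Y$ is a forest, and its components are paths. Let $a$ and $b$ be the smallest and the largest size, and suppose that $d=b-a\ge2$. Replacing them by $a+1$ and $b-1$ multiplies the product of the sizes by $1+(d-1)/(ab)$ and decreases $\Delta$ by $2(d-1)$. So the change in \eqref{equ} has the sign of
$$\Delta-2ab-2(d-1)=d(d-2)+{\sum}'(p_i^2-1)-\gamma,$$
where $\sum'$ runs over the other $r-2$ components. This is positive for $d\ge4$. If $d\le3$ and $r\ge3$, then $t+2=\sum(p_i-1)\le 3\sum'(p_i-1)+3$, and it is positive again. If $d\le 3$ and $r=2$, then $\gamma>3$ and it is negative. The lemma follows.
\end{proof}

\begin{lemma}\label{ulower}
We have $u_{n,t}\ge0.97\,t^2M_{t+2}$. If $t>0.6n$, then also $u_{n,t}\ge(n-t+n/100)M_{t+1}$.
\end{lemma}
\begin{proof}
Both claims are clear for $t=n-2$. Otherwise let $p_1,\ldots,p_r$ be almost equal integers with sum $n$. By \eqref{equ}, and by Lemma~\ref{bestY} if $t=n-4$,
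\begin{equation}\label{equ2}
u_{n,t}\ge M_{t+2}\Big(\frac n6\sum_i(p_i^2-1)-t-1\Big),
\end{equation}
with equality for $t\ne n-4$. As $\sum_i p_i^2\ge n^2/r$ and $n-r=t+2$, we have
$$\frac n6\sum_i(p_i^2-1)\ge(t+2)^2\,\frac{n(n+r)}{6r(n-r)}\ge\frac{3+2\sqrt2}6(t+2)^2\ge0.97\,t^2+t+1.$$
This proves the first claim.

Now let $t>0.6n$ and $q=\lfloor n/r\rfloor\ge2$. By \eqref{eqint} we have $nM_{t+2}\ge f(q)M_{t+1}$, and so
$$u_{n,t}/M_{t+1}\ge(1-o(1))B,\qquad\text{where }\ B=\frac{f(q)}6\sum_i(p_i^2-1).$$
If $q=2$, then $\sum_i(p_i^2-1)=5n-7r\ge2.2n$. Thus $B\ge0.4125n$, while $n-t<0.4n$. If $q\ge3$, then $\sum_i(p_i^2-1)\ge n(q^2-1)/q$. Thus $B\ge\frac n6(1-q^{-2})(1+1/q)^q\ge0.35n$, while $n-t\le n/3+2$.
\end{proof}

\subsection{Families of Hilton--Milner type}
Let $t\le0.6n$ and $\tau=t/n$. A family of Hilton--Milner type is clearly $t$-intersecting. Each edge of the fan $Z$ is missed by a member in which $v$ is a leaf attached by another edge of $Z$. So the edges common to all members lie in $X\setminus\{ww'\}$, and the family is non-trivial.

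Let $M^*=|\T_n[X]|$ for a pointed forest $X$. This is the maximum of $|\T_n[X]|$ over $t$-edge forests with an isolated vertex. For $t<n/2$ we have $M^*=M$. For $t\ge n/2$ we have $M^*=3M/4$, because two components of size $2$ in an optimal forest are replaced by components of sizes $1$ and $3$. The component sizes of a pointed forest satisfy $n^{-1}\sum_i1/q_i=\sigma+o(1)$, where
$$\sigma=1-3\tau/2\ \ \text{ for }\tau\le1/2,\qquad\quad\sigma=(4-5\tau)/6\ \ \text{ for }\tau\ge1/2.$$
Suppose that all edges of a set $Z$ contain $v$, and that $z_i$ of them go to the $i$-th component. Taking the Schur complement in Lemma~\ref{det}, we get
\begin{equation}\label{eqfan}
\pi(X,Z)=\frac1n\Big(n-|Z|-\sum_i\frac{z_i^2}{nq_i-z_i}\Big)\prod_i\Big(1-\frac{z_i}{nq_i}\Big),
\end{equation}
where $i$ runs over the components other than $\{v\}$. Let $\pi^*$ be the value of \eqref{eqfan} for a fan. Then
\begin{equation}\label{eqh}
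h_{n,t}=(1-\pi^*)M^*+1=\big(1-\tau e^{-\sigma}+o(1)\big)M^*\ge(0.3-o(1))M.
\end{equation}

\section{Outline of the proof}\label{sec4}
Two independent random members of a $t$-intersecting family share at least $t$ edges on average. In Section~\ref{sec5} we deduce from this alone that any $t$-intersecting family of size at least $n^{-O(1)}M$ becomes $n/4$-spread after fixing $t+O(\log n)$ edges. Removing such pieces one at a time, in Section~\ref{sec6} we cover almost all of $\ff$ by a $t$-intersecting family of forests of this size. In Section~\ref{sec7} we apply peeling to these forests. The outcome is that $\ff$ is almost contained in a trivial family, or is almost contained in some $\uu(Y)$, or is too small to matter for either theorem. Theorem~\ref{thm1} then follows quickly from Lemma~\ref{avoid}. For Theorem~\ref{thm2} most of the work is in the first alternative, where we show that exactly one tree of $\ff$ lies outside the trivial family, and identify this tree.

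\section{Finding a dense piece}\label{sec5}
The following lemma holds for arbitrary families of sets.

\begin{lemma}\label{dense}
Let $\g$ be a non-empty finite $t$-intersecting family of sets of size at most $n$, and let $R>2$. Then there is a set $S$ such that $\g(S)$ is $R$-spread and
$$R^{|S|}\,|\g[S]|\ge R^{\,t-2n/R}\,|\g|.$$
\end{lemma}
\begin{proof}
Choose $S$ that maximizes $R^{|S|}|\g[S]|$, and let $B$ be the maximum. By this choice $\g(S)$ is $R$-spread. Put $p=1/R$, and for each element $e$ let $x_e$ be the proportion of members of $\g$ that contain $e$. Then $\sum_ex_e$ is the average size of a member, and $\sum_ex_e^2$ is the average size of the intersection of two independent members. Thus
\begin{equation}\label{eqdeg}
\sum_ex_e\le n,\qquad\sum_ex_e^2\ge t.
\end{equation}
For any numbers $y_e\ge0$, the AM--GM inequality and the bounds $|\g[X]|\le Bp^{|X|}$ give
$$|\g|\prod_e(1+y_e)^{x_e}\le\sum_{A\in\g}\prod_{e\in A}(1+y_e)=\sum_X|\g[X]|\prod_{e\in X}y_e\le B\prod_e(1+py_e).$$
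Hence
$$\log\frac B{|\g|}\ge\sum_e\ \sup_{y\ge0}\big(x_e\log(1+y)-\log(1+py)\big).$$
We claim that the term of $e$ is at least $(x_e^2-2px_e)\log R$. If $x_e\le p$, take $y=0$. If $x_e>p$, take $1+y=\frac{x_e(1-p)}{p(1-x_e)}$, or let $y\to\infty$ when $x_e=1$. This gives the value $D(x_e,p)$, and the claim follows from \eqref{eqhoe}. Summing over $e$ and using \eqref{eqdeg}, we get $\log(B/|\g|)\ge(t-2pn)\log R$.
\end{proof}

\section{Spread approximation}\label{sec6}
In this section and the next we fix $a\in\{2,3\}$, put $\ell=\lfloor(a+8)\log_2(1/\rho)\rfloor-8$, and assume that
\begin{equation}\label{eqass}
n\ge2000,\qquad1\le t\le n-2,\qquad(\ell+8)\rho\le1/10.
\end{equation}
Note that $\rho\le10^{-3}$ and $\ell=O(\log n)$ by Lemma~\ref{ratio}. For $a=2$ the last condition in \eqref{eqass} is automatic, since $\rho\log_2(1/\rho)\le10^{-3}\log_21000<10^{-2}$. For $a=3$ it holds when $n$ is large.

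\begin{theorem}\label{approx}
Assume \eqref{eqass}. For every $t$-intersecting $\ff\subset\T_n$ there is a $t$-intersecting family $\s$ of forests with at most $t+\ell$ edges such that $|\ff\setminus\T_n[\s]|\le\rho^aM$.
\end{theorem}
\begin{proof}
Put $R=1/(2\rho)\ge n/4$ and start with $\g=\ff$. While $|\g|>\rho^aM$, take the set $S$ given by Lemma~\ref{dense}, add it to $\s$, record the $R$-spread family $\g_S=\g(S)$, and remove $\g[S]$ from $\g$. At each step \eqref{eqconc} gives
$$R^{t-8}\rho^aM\le R^{|S|}|\g[S]|\le R^{|S|}\rho^{|S|-t}M=2^{t-|S|}R^tM.$$
Thus $2^{|S|-t}\le R^8\rho^{-a}=2^{-8}\rho^{-a-8}$, that is, $|S|\le t+\ell$.

It remains to show that $\s$ is $t$-intersecting. Suppose that $S_1,S_2\in\s$, possibly equal, share $t-j$ edges with $j\ge1$, and put $b=\lceil j/2\rceil$. Both $S_1\setminus S_2$ and $S_2\setminus S_1$ have at most $\ell+2b$ edges. We have $\binom{\ell+2b}b\le(\ell+4)^b$. Indeed, this holds for $b=1$, and increasing $b$ by one multiplies the left side by $\frac{\ell+2b+2}{b+1}\cdot\frac{\ell+2b+1}{\ell+b+1}\le\ell+4$. So the proportion of members of $\g_{S_1}$ that have at least $b$ edges in $S_2$ is at most
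$$\binom{\ell+2b}bR^{-b}\le\big(2(\ell+4)\rho\big)^b\le\frac15.$$
Delete these members, and likewise delete from $\g_{S_2}$ the members with at least $b$ edges in $S_1$. The two remaining families are $4R/5$-spread, and $4R/5\ge n/5>16\log_2(2n)$. By Corollary~\ref{disjoint} they contain disjoint sets $A_1$ and $A_2$. The trees $S_1\cup A_1$ and $S_2\cup A_2$ belong to $\ff$ and share at most $t-j+2(b-1)<t$ edges, a contradiction.
\end{proof}

\section{Peeling procedure}\label{sec7}
The procedure below and Lemma~\ref{layer} are from \cite{KZ,Kup}; see also \cite[Section 6]{IK}. We include the short proof.

Call a $t$-intersecting family \emph{reduced} if every proper subset of a member meets some member in fewer than $t$ elements. Any $t$-intersecting family can be made reduced by replacing members with proper subsets for as long as it stays $t$-intersecting. Let $\s$ be given by Theorem~\ref{approx}, and let $\h_\ell$ be obtained by reducing $\s$. For $k=\ell,\ell-1,\ldots,2$, let $\W_k$ consist of the members of $\h_k$ of size $t+k$, and let $\h_{k-1}$ be obtained by reducing $\h_k\setminus\W_k$. The members of $\h_k$ have size at most $t+k$, and
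\begin{equation}\label{eqcover}
\T_n[\s]\subset\T_n[\h_1]\cup\bigcup_{k=2}^\ell\T_n[\W_k].
\end{equation}

\begin{lemma}\label{layer}
For $2\le k\le\ell$ we have $|\W_k|\le\sum_{j=0}^k\binom tj\binom kj^2(k+1)^{k-j}$.
\end{lemma}
\begin{proof}
We first show that $|\W_k[X]|\le(k+1)^{t+k-|X|}$ for all $X$, by downward induction on $|X|$. This is clear if $|X|\ge t+k$ or $\W_k[X]=\emptyset$. Otherwise some $B\in\h_k$ has $|X\cap B|=t-j$ with $j\ge1$. Every member of $\W_k[X]$ contains a $j$-element subset of $B\setminus X$. There are at most $\binom{k+j}j\le(k+1)^j$ such subsets, and the induction hypothesis gives the bound.

Take $A\in\W_k$. Some $B\in\h_k$ meets a $(t+k-1)$-element subset of $A$ in fewer than $t$ elements, and so $|A\cap B|=t$. A member of $\W_k$ that misses exactly $j$ elements of $A\cap B$ contains $j$ elements of $A\setminus B$ and $j$ elements of $B\setminus A$. Hence it contains one of at most $\binom tj\binom kj^2$ sets of size $t+j$. Apply the first paragraph to each of them.
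\end{proof}

\begin{lemma}\label{layersum}
Assume \eqref{eqass}. Then $\sum_{k=2}^\ell|\T_n[\W_k]|\le(e-2)t^2M_{t+2}+93M_{t+1}$.
\end{lemma}
\begin{proof}
We use $|\T_n[\W_k]|\le|\W_k|M_{t+k}$ and group the terms from Lemma~\ref{layer} by the value of $i=k-j$. Recall that $t\rho\le1$. The terms with $i=0$ contribute at most
$$\sum_{k\ge2}\frac{t^k}{k!}\rho^{k-2}M_{t+2}\le(e-2)t^2M_{t+2}.$$
Any other term is at most $\frac M{j!}\binom kj^2((k+1)\rho)^i$. Thus the terms with $i=1$ contribute at most
$$\rho M\sum_{j\ge0}\frac{(j+1)^2(j+2)}{j!}=20e\rho M<55M_{t+1}.$$
For $i\ge2$ we use the three bounds
$$((k+1)\rho)^i\le\frac{100(k+1)^2\rho^2}{10^i},\qquad\binom kj\le3^i\Big(\frac32\Big)^j,\qquad(k+1)^2\binom kj\le(j+1)(j+2)\binom{k+2}{j+2}.$$
Since $\sum_{i\ge0}\binom{i+j+2}{j+2}0.3^i=(10/7)^{j+3}$, these terms contribute at most
$$100\rho^2M\Big(\frac{10}7\Big)^3\sum_{j\ge0}\frac{(j+1)(j+2)y^j}{j!}=100\rho^2M\Big(\frac{10}7\Big)^3(y^2+4y+2)e^y,$$
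where $y=15/7$. This is less than $38000\rho^2M\le38M_{t+1}$.
\end{proof}

We arrive at the statement from which both theorems are derived.

\begin{theorem}\label{structure}
Assume \eqref{eqass}. Every $t$-intersecting $\ff\subset\T_n$ satisfies one of the following.
\begin{itemize}
\item[(I)] $|\ff\setminus\T_n[X]|\le\rho^aM$ for some set $X$ of $t$ edges.
\item[(II)] $|\ff\setminus\uu(Y)|\le\rho^aM$ for some set $Y$ of $t+2$ edges.
\item[(III)] $|\ff|\le(e-2)t^2M_{t+2}+(\ell+100)M_{t+1}$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that (I) and (II) fail. Then for every $t$-set $X$ some $S\in\s$ has $|S\cap X|<t$, and for every $(t+2)$-set $Y$ some $S\in\s$ has $|S\cap Y|\le t$. Put $\g=\T_n[\s]$. In view of Theorem~\ref{approx}, \eqref{eqcover} and Lemma~\ref{layersum}, it is enough to prove that $|\g[\h_1]|\le(\ell+3)M_{t+1}$.

Every tree in $\g$ shares at least $t$ edges with every $S\in\s$. So if a set $U$ satisfies $|U\cap S|=t-j$ for some $S\in\s$ and $j\ge1$, then
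\begin{equation}\label{eqwit}
|\g[U]|\le\binom{\ell+j}jM_{|U|+j}\le\big((\ell+1)\rho\big)^j\rho^{|U|-t}M\le(\ell+1)\rho^{|U|-t}M_{t+1}.
\end{equation}

Either all members of $\h_1$ contain a common $t$-set $X$, or all of them are $(t+1)$-subsets of a $(t+2)$-set $Y$. Indeed, if the former fails, then all members have size $t+1$, and there are distinct members $A,B,C$ with $A\cap B\not\subset C$. Any member that does not contain $A\cap B$, in particular $C$, lies in $A\cup B$. Any member that contains $A\cap B$ has its remaining element in $C$. So we may take $Y=A\cup B$.

In the first case \eqref{eqwit} gives $|\g[\h_1]|\le|\g[X]|\le(\ell+1)M_{t+1}$. In the second case take $S\in\s$ with $|S\cap Y|\le t$. At most two of the $(t+1)$-subsets of $Y$ have $t$ edges in $S$, and \eqref{eqwit} applies to the others. Hence $|\g[\h_1]|\le2M_{t+1}+t(\ell+1)\rho M_{t+1}\le(\ell+3)M_{t+1}$.
\end{proof}

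\section{Proof of Theorem \ref{thm1}}
Let $\ff$ be $t$-intersecting with $|\ff|\ge M$, and apply Theorem~\ref{structure} with $a=2$. Alternative (III) would give $|\ff|\le(e-2+0.2)M<M$.

To exclude (II), it suffices to show that $|\uu(Y)|\le(1-1/n)M$, because $\rho^2<1/n$. If $t+2\le(n-1)/2$ or $t\ge(n-1)/2$, this follows from $|\uu(Y)|\le(t+2)\rho M$ and Lemma~\ref{ratio}. So let $n/2-2\le t\le n/2-1$. If $Y$ is a matching, then $t+2=n/2$ and
$$|\uu(Y)|=(t+2)M_{t+1}-(t+1)M_{t+2}=\Big(1-\frac{2n-4}{n^2}\Big)M\le\Big(1-\frac1n\Big)M.$$
Otherwise $Y$ has two adjacent edges, and $t$ of its $(t+1)$-subsets contain both. By \eqref{eqcount} and the remark after it, each of these subsets lies in at most $3n^{n-4}(2/n)^{t-1}=\frac34M_{t+1}$ trees. Thus $|\uu(Y)|\le(3t/4+2)M_{t+1}<0.8M$.

Therefore (I) holds, and $X$ is a forest since $|\ff|>\rho^2M$. Suppose that some $T_0\in\ff$ does not contain $X$, and that $t\ge2$ or $T_0$ is not a star. Lemma~\ref{avoid}(ii) then gives
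$$|\ff|\le\Big(1-\frac1{55n}\Big)M+\frac4{n^2}M<M,$$
a contradiction. For $t\ge2$ we conclude that $\ff=\T_n[X]$ and $|\T_n[X]|=M$, as required. For $t=1$ we conclude that $\ff$ is contained in the union of $\T_n[X]$ and the set of stars. This union is intersecting, since a star meets every spanning tree, and it has $2n^{n-3}+n-2$ members. \qed

\section{Proof of Theorem \ref{thm2}}
Throughout this section $n$ is large, and we put $m=n-t$. We first describe the trees that can be added to a trivial family at the lowest cost.

\begin{lemma}\label{bestZ}
Let $2\le t\le0.6n$, let $X$ be a $t$-edge forest, and let $T_0\in\T_n\setminus\T_n[X]$. Suppose that at least $h_{n,t}-M^*/(400n^2)$ trees of $\T_n[X]$ share $t$ or more edges with $T_0$. Then $X$ is pointed and $T_0=T_Z$ for a fan $Z$.
\end{lemma}
\begin{proof}
Put $x=m/n=1-\tau\ge0.4$, $Z=T_0\setminus X$ and $j=t-|T_0\cap X|\ge1$. Then $|Z|=m+j-1$, and the trees counted in the statement are those with at least $j$ edges in $Z$. Let $\beta$ be their proportion in $\T_n[X]$, and put $\beta^*=1-(1-x)e^{-\sigma}$. By \eqref{eqh},
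\begin{equation}\label{eqbeta}
\beta\,|\T_n[X]|\ge(\beta^*-o(1))M^*\ge M/4.
\end{equation}
The left side is at most $\binom njM_{t+j}\le2^jM/j!$, so $j\le5$.

\textbf{Step 1: the components of $X$.} Let $q_1,\ldots,q_m$ be their sizes, and let $q=\lfloor n/m\rfloor\in\{1,2\}$. Let $\varphi$ be the affine function that agrees with $\log$ at $q$ and $q+1$. Then $\sum_i\varphi(q_i)=\log c_{n,t}$, and \eqref{eqbeta} gives
$$\sum_i\big(\varphi(q_i)-\log q_i\big)=\log\frac M{|\T_n[X]|}\le\log4.$$
A term of this sum is $0$ if $q_i\in\{q,q+1\}$. Otherwise it is at least $cq_i$, for an absolute constant $c>0$. So the components of other sizes cover $O(1)$ vertices. Consequently $\max_iq_i=O(1)$ and $n^{-1}\sum_i1/q_i=\sigma+o(1)$.

\textbf{Step 2: an asymptotic formula for $\pi(X,Z)$.} The multigraph $Z/X$ is connected and has at most $m+4$ edges, so its edge multiplicities are bounded. Let $d_i\ge1$ be its degrees, and put $\alpha_i=(d_i-1)/(nq_i)\in[0,1]$. Then
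\begin{equation}\label{eqalpha}
\sum_iq_i\alpha_i\le x+o(1).
\end{equation}
The matrix $N(X,Z)-\operatorname{diag}(\alpha_1,\ldots,\alpha_m)$ has $O(n)$ non-zero entries, each of size $O(1/n)$, and its trace is $\sigma+o(1)$. By the Hoffman--Wielandt inequality, the eigenvalues of $N(X,Z)$ can be labelled so that
\begin{equation}\label{eqeig}
\sum_i(\lambda_i-\alpha_i)^2=O(1/n),\qquad\sum_i\lambda_i=\sum_i\alpha_i+\sigma+o(1).
\end{equation}
On $[0,1]$ the function $\psi(y)=(1-y)e^y$ satisfies $0\le\psi\le1$ and $|\psi'(y)|\le ey$. Hence, by the Cauchy--Schwarz inequality,
$$\Big|\prod_i\psi(\lambda_i)-\prod_i\psi(\alpha_i)\Big|\le e\sum_i(\lambda_i+\alpha_i)|\lambda_i-\alpha_i|=o(1).$$
Together with Lemma~\ref{det}, this gives
\begin{equation}\label{eqpi}
\beta\le1-\pi(X,Z)=1-e^{-\sigma}\prod_i(1-\alpha_i)+o(1)\le1-e^{-\sigma}\Big(1-\sum_i\alpha_i\Big)+o(1).
\end{equation}

\textbf{Step 3: the approximate structure.} Suppose that $X$ has no isolated vertex. Then $0.4\le x\le0.5$, $\sigma\le x/2$ and $|\T_n[X]|\le\frac43M^*$. Also $\sum_i\alpha_i\le x/2+o(1)$ by \eqref{eqalpha}. So by \eqref{eqpi} the ratio $\beta|\T_n[X]|/M^*$ is, up to $o(1)$, at most
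$$\frac43\Big(1-\Big(1-\frac x2\Big)e^{-\sigma}\Big)=\beta^*-\frac{(1+x)e^{-\sigma}-1}3\le\beta^*-0.04.$$
This contradicts \eqref{eqbeta}.

Thus $X$ has an isolated vertex, and $|\T_n[X]|\le M^*$. By \eqref{eqalpha} and \eqref{eqpi} we have $\beta\le\beta^*+o(1)$. In view of \eqref{eqbeta}, all these inequalities are asymptotically tight:
\begin{equation}\label{eqtight}
|\T_n[X]|=(1-o(1))M^*,\qquad\prod_i(1-\alpha_i)=1-x+o(1),\qquad\beta=1-\pi(X,Z)-o(1).
\end{equation}
The first relation implies that $X$ is pointed. Indeed, otherwise two of the other components have bounded sizes that differ by at least $2$, and moving a vertex from the larger to the smaller would multiply \eqref{eqcount} by $1+\Omega(1)$.

Let $\alpha_1$ be the largest of the $\alpha_i$, and put $\alpha'=\sum_{i\ge2}\alpha_i$. We have $\prod_i(1-\alpha_i)\ge1-\alpha_1-\alpha'+\alpha_1\alpha'$. So \eqref{eqalpha} and the second relation in \eqref{eqtight} give $\alpha_1+\alpha'=x+o(1)$ and $\alpha_1\alpha'=o(1)$. Moreover, $\alpha_1$ is bounded away from $0$, since otherwise the product would be $e^{-x}+o(1)$ along a subsequence, while $e^{-x}\ge1-x+0.07$. Therefore $\alpha'=o(1)$ and $\alpha_1=x+o(1)$. By \eqref{eqalpha}, the first component is an isolated vertex, which we call $v$, and all but $o(n)$ edges of $Z$ contain $v$.

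Now \eqref{eqeig} gives $\lambda_1=x+o(1)$, $\max_{i\ge2}\lambda_i=o(1)$ and $\sum_{i\ge2}\lambda_i=\sigma+o(1)$. By Lemma~\ref{det}, the proportion of trees in $\T_n[X]$ with exactly one edge in $Z$ is $e^{-\sigma}(x+(1-x)\sigma)+o(1)$, which is bounded away from $0$. So the third relation in \eqref{eqtight} forces $j=1$, that is, $|Z|=m$.

\textbf{Step 4: the exact structure.} Let $Z_v$ be the set of edges of $Z$ that contain $v$, and put $k=m-|Z_v|=o(n)$. As $Z/X$ is connected, at most $k$ of the other $m-1$ components receive no edge of $Z_v$. So we can add $k$ edges at $v$ to $Z_v$ and obtain a set $Z^+$ of $m$ edges that reaches every component. Exactly one component receives two edges of $Z^+$.

Removing an edge that goes to the $i$-th component multiplies the product in \eqref{eqfan} by at least $1+1/(nq_i)$. It also increases the first bracket in \eqref{eqfan} by at least $1$, and for $Z^+$ this bracket lies in $(0,t)$. Thus
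$$\pi(X,Z_v)\ge\Big(1+\frac kt\Big)\Big(1+\frac k{n\max_iq_i}\Big)\pi(X,Z^+).$$
Next, take a uniformly random tree of $\T_n[X]$ that avoids $Z_v$, and an edge of $Z\setminus Z_v$. If this edge lies inside a component, then it is not in the tree. If it joins components $i$ and $i'$, then it is in the tree with probability at most $(1/q_i+1/q_{i'})/(n-1)$, by Rayleigh monotonicity for the subgraph $(K_n-v)/X$ and by \eqref{eqcount}. Recall that all $q_i\le2$ if $t<n/2$, and that $v$ is the only isolated vertex if $t\ge n/2$. The union bound now gives
$$\frac{\pi(X,Z)}{\pi(X,Z^+)}\ge\begin{cases}\big(1+\frac{2k}n\big)\big(1+\frac k{2n}\big)\big(1-\frac{2k}{n-1}\big)&\text{if }t<n/2,\\[4pt]
\big(1+\frac{5k}{3n}\big)\big(1-\frac k{n-1}\big)&\text{if }n/2\le t\le0.6n.\end{cases}$$
Since $k=o(n)$, both expressions are at least $1+k/(3n)$.

If the component that receives two edges has size $2$, then $Z^+$ is a fan and $\pi(X,Z^+)=\pi^*$. Otherwise it has size $3$. Raising $z_i$ from $1$ to $2$ multiplies the product in \eqref{eqfan} by $1-1/(nq_i-1)$ and increases the sum by $4/(nq_i-2)-1/(nq_i-1)$, which is decreasing in $q_i$. So in this case
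$$\frac{\pi(X,Z^+)}{\pi^*}\ge\frac{1-1/(3n-1)}{1-1/(2n-1)}\ge1+\frac1{6n}.$$
Consequently, if $Z$ is not a fan, then $\pi(X,Z)\ge(1+\frac1{6n})\pi^*\ge\pi^*+1/(330n^2)$ by Lemma~\ref{avoid}(i). Then fewer than $h_{n,t}-M^*/(330n^2)$ trees of $\T_n[X]$ meet $Z$, contrary to the assumption. So $Z$ is a fan. The tree $T_0$ contains $vw$ and $vw'$, so the only edge of $X$ that it misses is $ww'$, and $T_0=T_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We saw in Section~\ref{sec3} that both constructions are non-trivial and $t$-intersecting. Let $\ff$ be a non-trivial $t$-intersecting family with $|\ff|\ge\max\{h_{n,t},u_{n,t}\}$. We show that it is one of them. By \eqref{eqh} and $nM_{t+1}\le 2M$ for $t\le0.6n$, and by Lemma~\ref{ulower} for $t>0.6n$,
\begin{equation}\label{eqbig}
|\ff|\ge nM_{t+1}/100.
\end{equation}
Apply Theorem~\ref{structure} with $a=3$, and put $\eta=\rho^3M\le4M_{t+1}/n^2$. By Lemma~\ref{ulower} and \eqref{eqbig}, alternative (III) would give $|\ff|\le\big(\frac{e-2}{0.97}+o(1)\big)|\ff|$, which is false. Two cases remain.

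\textbf{Case I: $|\ff\setminus\T_n[X]|\le\eta$ for a $t$-set $X$.} Then $X$ is a forest, and since $\ff$ is non-trivial, there is a tree $T_0\in\ff\setminus\T_n[X]$.

Suppose that $t>0.6n$, so that $m\rho<1$. Put $j=t-|T_0\cap X|\ge1$. Every tree of $\ff[X]$ contains $j$ of the $m+j-1$ edges of $T_0\setminus X$. Hence
$$|\ff|\le\binom{m+j-1}jM_{t+j}+\eta\le(m\rho)^jM+\eta\le(m+1)M_{t+1},$$
which contradicts Lemma~\ref{ulower}.

So $t\le0.6n$. We have $|\ff[X]|\ge h_{n,t}-\eta$ and $\eta=O(M^*/n^3)$. By Lemma~\ref{bestZ}, the forest $X$ is pointed and every tree of $\ff\setminus\T_n[X]$ has the form $T_Z$ for a fan $Z$. Suppose that two different fans $Z,Z'$ occur, and take $z\in Z\setminus Z'$. By \eqref{eqcount}, at least $M^*/n$ trees contain $X\cup\{z\}$. By Lemma~\ref{avoid}(i), at least $M^*/(55n^2)$ of them avoid $Z'$. But every tree of $\ff[X]$ meets both $Z$ and $Z'$, so $|\ff[X]|\le h_{n,t}-M^*/(55n^2)$, a contradiction. Thus only one fan occurs. The family $\ff$ is contained in the corresponding family of Hilton--Milner type, and therefore equals it.

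\textbf{Case II: $|\ff\setminus\uu(Y)|\le\eta$ for a $(t+2)$-set $Y$.} By \eqref{eqbig},
$$(t+2)M_{t+1}\ge\sum_{y\in Y}|\T_n[Y\setminus\{y\}]|\ge|\uu(Y)|\ge nM_{t+1}/101.$$
In particular $t\ge50$, and Lemma~\ref{bestY} applies. Suppose that some $T_0\in\ff$ has at most $t$ edges in $Y$. Then all but at most two of the sets $Y\setminus\{y\}$ have fewer than $t$ edges in $T_0$. By the displayed inequality, one of these sets lies in at least $M_{t+1}/200$ trees. Lemma~\ref{avoid}(ii) shows that at least $M_{t+1}/(11000n)>\eta$ trees of $\uu(Y)$ are not in $\ff$. So $|\ff|<|\uu(Y)|\le u_{n,t}$, a contradiction. Hence $\ff\subset\uu(Y)$, and by Lemma~\ref{bestY} the family $\ff$ is of Frankl type.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
It is enough to compare $h_{n,t}$ and $u_{n,t}$ for $t\le0.6n$. From \eqref{eqint}, \eqref{equ2} and \eqref{eqh} we get the following values, up to $o(1)$.
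$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
t&u_{n,t}/M&h_{n,t}/M\\\hline
t\le n/2-2&2\tau&1-\tau e^{3\tau/2-1}\\
(n-3)/2&3/4&0.610\ldots\\
n/2-1&9/16&0.610\ldots\\
(n-1)/2&27/64&0.610\ldots\\
n/2\le t\le0.6n&\frac{27}{128}(7\tau-2)&\frac34\big(1-\tau e^{(5\tau-4)/6}\big)
\end{array}$$
In the first and the last row, the middle entry increases with $\tau$ and the right entry decreases. They are equal at $\tau_1$ and $\tau_2$, respectively.
\end{proof}

\end{document}
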